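\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dH}{\operatorname{dist}_H}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{A short proof of spectral convergence for an elliptic operator
with double contrast near a hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We consider the operator $\A\e=-b\e^{-1}\operatorname{div}(a\e\nabla)$ of a body
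containing small heavy balls, coated with thin soft shells and placed periodically
along a hyperplane. Khrabustovskyi and Plum identified the Hausdorff limit of its
spectrum as the period $\eps$ tends to zero. We give a short proof of their theorem
for all $n\ge2$ and all their parameter regimes. Up to an error small in norm,
$\A\e^{-1}$ is replaced by an operator in a fixed Hilbert space which splits
exactly into a compact part and a multiple of a projection. The compact part
converges in norm, and the multiple is computed explicitly. The same argument
gives the convergence of spectra in a waveguide.
\end{abstract}

\section{Introduction}\label{sec1}

When the coefficients of an elliptic operator degenerate on a fine periodic set,
homogenization may lead to an operator of a new type. Thin weakly conducting
shells are a classical example: the values of a solution inside the shells
survive in the limit as a second unknown function. For shells filling a volume,
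see the book \cite{MK} and, for spectral questions, \cite{Kh}.

Khrabustovskyi and Plum \cite{KP} treated shells placed with period $\eps$ along a
flat section $\Gamma$ of a bounded domain $\Omega\subset\R^n$, $n\ge2$. The shells
have outer radius $R\eps$, where $0<R<1/2$, and thickness $d\e$. The operator is
$\A\e=-b\e^{-1}\operatorname{div}(a\e\nabla)$ with Dirichlet conditions on
$\partial\Omega$. The stiffness $a\e$ equals $\alpha\e>0$ in the shells, the
density $b\e$ equals $\beta\e>0$ in the balls they enclose, and both equal $1$
elsewhere. With $\varkappa_n$ the volume of the unit ball, the assumptions are
that, as $\eps\to0$,
\begin{gather}\label{ass1}
\frac{d\e}{\eps}\to0,\qquad \frac{d\e^2}{\alpha\e}\to0,\\
\label{ass2}
q\e:=\frac{n\alpha\e}{R\,d\e\,\eps\beta\e}\to q\in[0,\infty],\qquad
r\e:=R^n\varkappa_n\eps\beta\e\to r\in[0,\infty).
\end{gather}
The main theorem of \cite{KP} says that $\sigma(\A\e)$ converges to the spectrum
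of an operator $\A_{q,r}$. For $\lambda\ne q$ the eigenvalue problem for this
operator is, formally,
\[
-\Delta u=\lambda u+\frac{\lambda qr}{q-\lambda}\,u\,\delta_\Gamma
\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
the fraction being read as $\lambda r$ if $q=\infty$. A finite $q$ is a point of
the essential spectrum.

This point is the main difficulty: eigenfunctions of $\A\e$ may concentrate on the
balls and tend weakly to zero. In \cite{KP} one passes to the limit along
subsequences of eigenfunctions by means of oscillating test functions. A second,
variational argument deals with vanishing limits, the opposite inclusion of
spectra is obtained by contradiction, and $q=\infty$ has a proof of its own. The
same scheme is used for ``rooms and passages'' in \cite{CK1,CK2}. For related
problems there is also the method of identification operators \cite{Post}, in
which four maps are constructed and a list of compatibility estimates is
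verified; see \cite{KP2}.

Our proof starts from the fact that the compliances of springs joined in series
add up. In the limit this takes the form
\[
\A_{q,r}^{-1}=JJ^*+q^{-1}\Pi ,
\]
where $J$ is a compact embedding and $\Pi$ is an orthogonal projection. We show
that an \emph{exact} identity of the same form,
\[
T\e T\e^*=J\e J\e^*+t\e\Pi\e,\qquad t\e\to q^{-1},
\]
holds before the limit. Here $T\e$ records a function away from $\Gamma$ together
with its mean values over the balls, and $T\e T\e^*$ has almost the same spectrum
as $\A\e^{-1}$. All the loss of compactness is carried by the explicit term
$t\e\Pi\e$, while $J\e J\e^*\to JJ^*$ in norm. Both inclusions of spectra follow at
once, and the estimates are the same for all $q$, $r$ and $n$. We need no
eigenfunctions, no regularity theory and no description of $\sigma(\A_{q,r})$.
The analytic tools are the Poincar\'e inequality, the trace theorem and Rellich's
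theorem.

Several ingredients have predecessors. Step functions built from mean values,
flattening by a cut-off, and radial test functions all occur in \cite{KP}. The
shell estimate \eqref{shell} is a variant of one used in \cite{Kh,KP}, and
\eqref{forms} is a comparison of forms of the kind used in \cite{Post}. For soft
inclusions filling a volume, the separation of a macroscopic part from an inclusion
part is familiar from Zhikov's work \cite{Zh}; Fu \cite{Fu} obtains it in norm for
the inverse operator, and orthogonal splittings of the energy space are used in
\cite{CKS}. The exchange of $T^*T$ for $TT^*$ is classical \cite{De}. Our
contribution is the exact splitting for the present problem and the resulting
proof.

Section~\ref{sec2} contains the definitions and the theorem, and
Section~\ref{sec3} its proof. The waveguide is treated in Section~\ref{sec4}.

\section{Setting of the problem and main result}\label{sec2}

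\subsection{The operator $\A\e$}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain containing the
origin, and let $\Gamma=\Omega\cap\{x_n=0\}$. The index $i$ runs over those
$i\in\mathbb{Z}^{n-1}$ for which $x^i=(\eps i,0)$ lies in $\Gamma$ at distance at
least $\eps\sqrt n/2$ from $\partial\Omega$. We take $\eps$ so small that $i=0$ is
among them and $\rho:=R\eps-d\e>0$. Omitting $\eps$ from the notation for sets, we
put
\[
B_i=\{|x-x^i|<\rho\},\qquad D_i=\{\rho<|x-x^i|<R\eps\},\qquad
S_i=\{|x-x^i|=R\eps\}.
\]
Thus $a\e=\alpha\e$ on each $D_i$, $b\e=\beta\e$ on each $B_i$, and both functions
equal $1$ elsewhere. Let $\HH\e=L^2(\Omega,b\e\dd x)$, and let $\V\e$ be the space
$H^1_0(\Omega)$ with the scalar product
\[
(u,v)_{\V\e}=\int_\Omega a\e\nabla u\cdot\nabla\bar v\dd x .
\]
The operator $\A\e$ is the self-adjoint operator in $\HH\e$ generated by this
form. If $E\e:\V\e\to\HH\e$ is the embedding, then
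$(E\e^*f,v)_{\V\e}=(f,v)_{\HH\e}$ for all $v\in\V\e$, so that
\begin{equation}\label{EE}
\A\e^{-1}=E\e E\e^* .
\end{equation}
For a region or a hypersurface $M$ we write $\|\cdot\|_M$ for the norm in $L^2(M)$
and $\mean{u}{M}$ for the mean value of $u$ over $M$. Constants $C$ do not depend
on $\eps$, on $i$, or on the functions involved.

\subsection{The limit operator}

Let $\HH=L^2(\Omega)\oplus L^2(\Gamma)$. For $0\le q<\infty$ the operator
$\A_{q,r}$ is generated in $\HH$ by the closed form
\begin{equation}\label{form}
\eta_q[U]=\|\nabla u_1\|_\Omega^2+q\,\|u_2-\sqrt r\,u_1\|_\Gamma^2,\qquad
U=(u_1,u_2)\in H^1_0(\Omega)\oplus L^2(\Gamma).
\end{equation}
For $r>0$ the operator $\A_{\infty,r}$ is generated in $\HH$ by the form
$\|\nabla u_1\|^2_\Omega$ on the pairs with $u_1\in H^1_0(\Omega)$ and
$u_2=\sqrt r\,u_1|_\Gamma$. Finally, $\A_{\infty,0}$ is the Dirichlet Laplacian
$-\Delta_\Omega$ in $L^2(\Omega)$.

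These are the operators of \cite{KP}. For $r=0$ the form \eqref{form} gives
$(-\Delta_\Omega)\oplus qI$. For $r>0$ the space used there is
$L^2(\Omega)\oplus L^2(\Gamma,r\dd s)$, and we have applied the unitary map
$(u_1,u_2)\mapsto(u_1,\sqrt r\,u_2)$.

\subsection{Spectrum of the operator $\A_{q,r}$}

Let $\V$ be the space $H^1_0(\Omega)$ with the norm $\|\nabla w\|_\Omega$. Define
$J:\V\to\HH$ and $\Pi:\HH\to\HH$ by
\[
Jw=(w,\sqrt r\,w|_\Gamma),\qquad \Pi(f_1,f_2)=(0,f_2).
\]
The embedding $\V\to L^2(\Omega)$ and the trace map $\V\to L^2(\Gamma)$ are
compact, hence so is $J$. The Hausdorff distance $\dH$ between two non-empty
compact subsets of $\R$ is the least $\delta$ such that each set lies in the closed
$\delta$-neighbourhood of the other.

\begin{lemma}\label{lim}
Fix $r\ge0$.
\begin{itemize}
\item[\textup{(i)}] For $0<q\le\infty$ one has
$\sigma(\A_{q,r}^{-1})=\sigma(JJ^*+q^{-1}\Pi)$.
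\item[\textup{(ii)}] The set $\sigma\big((\A_{q,r}+I)^{-1}\big)$ depends
continuously on $q\in[0,\infty]$ with respect to $\dH$.
\end{itemize}
\end{lemma}

The proof is in Subsection~\ref{ss33}.

\subsection{The main result}

\begin{theorem}\label{th1}
Assume \eqref{ass1} and \eqref{ass2}. Then
\begin{equation}\label{main}
\dH\Big(\sigma\big((\A\e+I)^{-1}\big),\,\sigma\big((\A_{q,r}+I)^{-1}\big)\Big)\to0
\quad\text{as }\eps\to0 .
\end{equation}
Consequently:
\begin{itemize}
\item[\textup{(A)}] if $\lambda\e\in\sigma(\A\e)$ and $\lambda\e\to\lambda\in\R$
along a sequence $\eps\to0$, then $\lambda\in\sigma(\A_{q,r})$;
\item[\textup{(B)}] every $\lambda\in\sigma(\A_{q,r})$ is the limit, as
$\eps\to0$, of some $\lambda\e\in\sigma(\A\e)$;
\item[\textup{(C)}] $\sigma(\A\e)\cap l$ converges to $\sigma(\A_{q,r})\cap l$ in
the Hausdorff sense for every compact interval $l$ neither of whose endpoints is an
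isolated point of $\sigma(\A_{q,r})\cap l$.
\end{itemize}
\end{theorem}

In (C), convergence to the empty set means being empty for small $\eps$.

\begin{remark}
Theorem~2.1 of \cite{KP} is worded as (C) with no condition on the endpoints. It is
then identified with (A) and (B), and these are the properties proved there. Some
condition on the endpoints is necessary: if $q=0$ and $l=[-1,0]$, then
$\sigma(\A\e)\cap l$ is empty for all $\eps$, whereas
$\sigma(\A_{0,r})\cap l=\{0\}$. The formulation \eqref{main}, used for instance in
\cite{KP2}, avoids this issue.
\end{remark}

\section{Proof of Theorem \ref{th1}}\label{sec3}

\subsection{Preliminaries}

We use three textbook facts about bounded operators in Hilbert spaces.
\begin{itemize}
\item[(F1)] If $X$ is self-adjoint, then
$\operatorname{dist}(t,\sigma(X))=\inf_{\|e\|=1}\|(X-t)e\|$ for $t\in\R$. Hence
$\dH(\sigma(X),\sigma(X'))\le\|X-X'\|$ for self-adjoint $X,X'$.
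\item[(F2)] The spectra of $T^*T$ and $TT^*$ coincide outside $0$.
\item[(F3)] If $X\e\to0$ strongly, $\|X\e\|\le C$, and $K$ is compact, then
$\|X\e K\|\to0$.
\end{itemize}

Let $Y_i=x^i+(-\eps/2,\eps/2)^n$. These cubes are disjoint and lie in $\Omega$.
Put
\[
G_i=Y_i\cap\{|x-x^i|>R\eps\},\qquad \Gamma_i=Y_i\cap\Gamma,
\]
and let $L$, $G$, $B$ be the unions of all $Y_i$, $G_i$, $B_i$, respectively. The
volume of the layer $L$ is $O(\eps)$. The area of $\Gamma\setminus L$ tends to
zero, because the closed cubes cover all points of $\Gamma$ at distance at least
$\eps\sqrt n$ from $\partial\Omega$.

Fix $\varphi\in C_0^\infty((-1/2,1/2)^n)$ with $0\le\varphi\le1$ and
$\varphi(y)=1$ for $|y|\le R$. Put $\varphi_i(x)=\varphi((x-x^i)/\eps)$ and define
\[
P\e:\V\e\to\V,\qquad P\e u=u-\sum_i\varphi_i\,\big(u-\mean{u}{S_i}\big).
\]
The function $P\e u$ is constant on each coated ball and equals $u$ outside $L$.

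\begin{lemma}\label{flat}
One has $\|P\e\|\le C$ and, for all $u\in\V\e$ and $w\in\V$,
\begin{gather}\label{small}
\|P\e u\|_L^2+\sum_i\|P\e u-\mean{u}{S_i}\|_{\Gamma_i}^2+\|u\|_{L\setminus B}^2
\le C\Big(\eps+\frac{d\e^2}{\alpha\e}\Big)\|u\|_{\V\e}^2,\\
\label{PP}
\|P\e P\e^*w-w\|_\V\le C\|\nabla w\|_L .
\end{gather}
\end{lemma}

\begin{proof}
Let $g_i=u-\mean{u}{S_i}$. The set $G_i$ is a copy, scaled by $\eps$, of a fixed
connected Lipschitz domain. The Poincar\'e and trace inequalities therefore give
\begin{equation}\label{cell}
\eps^{-2}\|g_i\|_{G_i}^2+\eps^{-1}\|g_i\|_{S_i}^2
+\eps^{-1}\|g_i\|_{\Gamma\cap G_i}^2\le C\|\nabla u\|_{G_i}^2 .
\end{equation}
In $Y_i$ we have $P\e u-\mean{u}{S_i}=(1-\varphi_i)g_i$, which vanishes outside
$G_i$. Since $|\nabla\varphi_i|\le C/\eps$, inequality \eqref{cell} bounds the
second term in \eqref{small} and gives
\begin{equation}\label{grad}
\|\nabla P\e u\|_L\le C\|\nabla u\|_G .
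\end{equation}
In particular $\|P\e\|\le C$. Integration along lines parallel to the $x_n$-axis
shows that $\|w\|_L^2\le C\eps\|w\|_\V^2$ for $w\in\V$. This bounds the first term
in \eqref{small}.

For smooth $u$, a unit vector $\theta$ and $\rho<s<R\eps$,
\[
|g_i(x^i+s\theta)|^2\le2|g_i(x^i+R\eps\theta)|^2
+2d\e\int_s^{R\eps}|\nabla u(x^i+\tau\theta)|^2\dd\tau .
\]
Multiply by $s^{n-1}$, use $s\le\tau\le R\eps$, and integrate over $s$ and
$\theta$. By density, for all $u$,
\begin{equation}\label{shell}
\|g_i\|_{D_i}^2\le2d\e\|g_i\|_{S_i}^2+2d\e^2\|\nabla u\|_{D_i}^2 .
\end{equation}
As $|u|\le|P\e u|+|g_i|$ in $Y_i$, the third term in \eqref{small} is bounded by
means of the first, \eqref{cell} and \eqref{shell}.

To prove \eqref{PP}, note that $\V$ and $\V\e$ coincide as sets, so $P\e w$ is
defined and belongs to $\V\e$. The integrals over $\Omega\setminus L$ in
$(u,P\e w)_{\V\e}$ and $(P\e u,w)_\V$ are equal, and therefore
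\begin{equation}\label{forms}
(u,P\e w-P\e^*w)_{\V\e}
=\int_G\nabla u\cdot\nabla\overline{P\e w}\dd x
-\int_L\nabla P\e u\cdot\nabla\bar w\dd x .
\end{equation}
By \eqref{grad} this yields $\|P\e^*w-P\e w\|_{\V\e}\le C\|\nabla w\|_L$, and thus
$\|P\e P\e^*w-P\e P\e w\|_\V\le C\|\nabla w\|_L$. Finally, $P\e P\e w-w$ vanishes
outside $L$, so \eqref{grad}, used twice, gives
$\|P\e P\e w-w\|_\V\le C\|\nabla w\|_L$.
\end{proof}

Let $m\e=\beta\e\varkappa_n\rho^n$ be the mass of one ball. By \eqref{ass1} and
\eqref{ass2}, $\mu\e:=m\e\eps^{1-n}\to r$. The next lemma describes the
displacement of a coated ball, clamped on $S_i$, under a unit load spread evenly
over $B_i$.

\begin{lemma}\label{spring}
There are functions $v_i\in\V\e$, vanishing for $|x-x^i|\ge R\eps$, such that
\begin{equation}\label{green}
(u,v_i)_{\V\e}=\mean{u}{B_i}-\mean{u}{S_i}\quad\text{for all }u\in\V\e .
\end{equation}
The number $t\e:=m\e\|v_i\|_{\V\e}^2>0$ does not depend on $i$, and $1/t\e\to q$.
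\end{lemma}

\begin{proof}
Write $y=x-x^i$ and consider, for $|y|\le R\eps$, the Lipschitz vector field
\[
W=\frac{y}{n\varkappa_n\max\{|y|,\rho\}^n}.
\]
Its divergence is $1/|B_i|$ in $B_i$ and $0$ in $D_i$, and its normal component on
$S_i$ is $1/|S_i|$. Let $v_i$ be the continuous radial function with
$a\e\nabla v_i=-W$ for $|y|<R\eps$ and $v_i=0$ for $|y|\ge R\eps$. Then
\eqref{green} is the divergence theorem. Moreover,
\[
t\e=m\e\int_{|y|<R\eps}\frac{|W|^2}{a\e}\dd x
=\frac{\beta\e\rho^2}{n(n+2)}
+\frac{\beta\e\rho^n}{n\alpha\e}\int_\rho^{R\eps}s^{1-n}\dd s
=O(\eps)+\frac{1+o(1)}{q\e},
\]
because $\eps\beta\e=O(1)$ and $\rho/(R\eps)\to1$.
\end{proof}

\subsection{The splitting}

The vectors $e_i=(0,\eps^{(1-n)/2}\one_{\Gamma_i})$ are orthonormal in $\HH$. Let
$\Pi\e$ be the orthogonal projection onto their closed span; then $\Pi\e\le\Pi$.
Define $T\e,J\e:\V\e\to\HH$ by
\[
T\e u=(\one_{\Omega\setminus L}u,0)+\sqrt{m\e}\sum_i\mean{u}{B_i}e_i,\qquad
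J\e u=(\one_{\Omega\setminus L}u,0)+\sqrt{m\e}\sum_i\mean{u}{S_i}e_i .
\]

\begin{lemma}\label{split}
The following hold, the limits being taken as $\eps\to0$:
\begin{itemize}
\item[\textup{(i)}] $\|E\e^*E\e-T\e^*T\e\|\to0$;
\item[\textup{(ii)}] $T\e T\e^*=J\e J\e^*+t\e\Pi\e$;
\item[\textup{(iii)}] $\|J\e J\e^*-JJ^*\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The quadratic form of $E\e^*E\e-T\e^*T\e$ is
\[
\|u\|_{\HH\e}^2-\|T\e u\|_\HH^2
=\|u\|_{L\setminus B}^2+\beta\e\sum_i\|u-\mean{u}{B_i}\|_{B_i}^2 .
\]
The first term is covered by \eqref{small}. By the Poincar\'e inequality in a ball,
the second is at most $C\beta\e\eps^2\|\nabla u\|_B^2\le C\eps\|u\|_{\V\e}^2$.

(ii) Let $Z\e=T\e-J\e$. By \eqref{green},
\[
Z\e u=\sqrt{m\e}\sum_i(u,v_i)_{\V\e}\,e_i,\qquad\text{hence}\qquad
Z\e^*F=\sqrt{m\e}\sum_i(F,e_i)_\HH\,v_i .
\]
Each $v_i$ vanishes outside $L$ and on all the spheres $S_j$, so $J\e Z\e^*=0$. The
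$v_i$ have disjoint supports, so $Z\e Z\e^*=t\e\Pi\e$. Now expand
$(J\e+Z\e)(J\e+Z\e)^*$.

(iii) The first component of $J\e u-JP\e u$ is $-\one_LP\e u$. The second equals
\[
\sqrt{\mu\e}\,\big(\mean{u}{S_i}-P\e u\big)+\big(\sqrt{\mu\e}-\sqrt r\,\big)P\e u
\ \text{ on }\Gamma_i,\qquad
-\sqrt r\,P\e u\ \text{ on }\Gamma\setminus L .
\]
By (F3), the norm of the trace map $\V\to L^2(\Gamma\setminus L)$ tends to zero.
Together with \eqref{small}, $\|P\e\|\le C$ and $\mu\e\to r$, this shows that
$\|J\e-JP\e\|\to0$. Therefore $\|J\e J\e^*-JP\e P\e^*J^*\|\to0$. By \eqref{PP},
$P\e P\e^*\to I$ strongly. Since $J^*$ is compact, (F3) gives
$\|(P\e P\e^*-I)J^*\|\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lim}}\label{ss33}

(i) Let $0<q<\infty$. Each $U$ in the form domain is uniquely written as $U=Jw+z$
with $w\in\V$ and $z\in\ran\Pi$, and then $\eta_q[U]=\|w\|_\V^2+q\|z\|_\HH^2$. The
equation $\A_{q,r}U=F$ thus reads
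\[
(w,w')_\V+q(z,z')_\HH=(F,Jw'+z')_\HH\quad\text{for all }w'\in\V,\ z'\in\ran\Pi .
\]
Its unique solution is $w=J^*F$, $z=q^{-1}\Pi F$. Hence
$\A_{q,r}^{-1}=JJ^*+q^{-1}\Pi$. For $q=\infty$ and $r>0$ the same computation
applies without $z$ and $z'$. For $q=\infty$ and $r=0$ we have
$JJ^*=(-\Delta_\Omega)^{-1}\oplus0$, and $0$ already belongs to the spectrum of
$(-\Delta_\Omega)^{-1}$.

(ii) If $\A$ is positive and boundedly invertible, then
\begin{equation}\label{h}
\sigma\big((\A+I)^{-1}\big)=h\big(\sigma(\A^{-1})\big),\qquad h(s)=\frac{s}{1+s},
\end{equation}
and $h$ is $1$-Lipschitz on $[0,\infty)$. So continuity on $(0,\infty]$ follows
from (i) and (F1). At $q=0$ we use the trace inequality, which gives
\[
\eta_0[U]+\|U\|_\HH^2\le\eta_q[U]+\|U\|_\HH^2
\le(1+Cq)\big(\eta_0[U]+\|U\|_\HH^2\big).
\]
Inversion reverses the order of positive operators, so
$0\le(\A_{0,r}+I)^{-1}-(\A_{q,r}+I)^{-1}\le Cq\,I$, and (F1) applies again.\qed

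\subsection{End of the proof of Theorem \ref{th1}}\label{ss34}

Put $\sigma_0(X)=\sigma(X)\cup\{0\}$. For two families of bounded self-adjoint
operators, possibly in different spaces, write $X\e\approx X\e'$ if
$\dH(\sigma_0(X\e),\sigma_0(X\e'))\to0$. We claim that
\begin{equation}\label{chain}
\A\e^{-1}\approx E\e^*E\e\approx T\e^*T\e\approx J\e J\e^*+t\e\Pi\e
\overset{(*)}{\approx}J\e J\e^*+t\e\Pi\approx JJ^*+t\e\Pi
\approx\A_{1/t\e,\,r}^{-1}.
\end{equation}
All steps but $(*)$ are immediate from (F1), (F2), \eqref{EE}, Lemma~\ref{split}
and Lemma~\ref{lim}(i).

For $(*)$, let $N=\ran(\Pi-\Pi\e)$. This subspace is orthogonal to $\ran J\e$, so it
reduces both operators in $(*)$. They coincide on $N^\perp$, and on $N$ they equal
$0$ and $t\e I$, respectively. Replacing $\Pi\e$ by $\Pi$ thus changes $\sigma_0$
only by adding the point $t\e$. This point is already close to the spectrum: by
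(F1),
\[
\operatorname{dist}\big(t\e,\sigma(J\e J\e^*+t\e\Pi\e)\big)\le\|J\e J\e^*e_0\|
\le\|J\e J\e^*-JJ^*\|+\|JJ^*e_0\|\to0 .
\]
Here we used that $J^*$ is compact and that the unit vectors $e_0$, whose supports
shrink to a point, tend weakly to zero. This proves \eqref{chain}.

The two ends of \eqref{chain} are inverses of unbounded operators, so their spectra
contain $0$. Applying \eqref{h}, we get \eqref{main} with $1/t\e$ in place of $q$.
Since $1/t\e\to q$, Lemma~\ref{lim}(ii) gives \eqref{main} itself.

Properties (A) and (B) follow because $\lambda\mapsto(1+\lambda)^{-1}$ is a
homeomorphism of $[0,\infty)$ onto $(0,1]$. For (C), let $\delta>0$. By (A) and the
compactness of $l$, the set $\sigma(\A\e)\cap l$ lies in the $\delta$-neighbourhood
of $\sigma(\A_{q,r})\cap l$ for small $\eps$. Conversely, by the condition on the
endpoints, $\sigma(\A_{q,r})\cap l$ contains a finite $\delta$-net consisting of
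interior points of $l$, and (B) applies to each of them. The proof is
complete.\qed

\section{Spectrum of a waveguide}\label{sec4}

Now let $\Omega=\R\times(d_-,d_+)$ with $d_-<0<d_+$, and $\Gamma=\R\times\{0\}$. All
operators are defined as before. For $q,r>0$ the convergence of spectra was
obtained in \cite[Theorem~4.1]{KP} with the help of Floquet--Bloch theory. That
theorem also computes $\sigma(\A_{q,r})$, which we do not repeat.

\begin{theorem}
Theorem~\ref{th1} holds for the strip $\Omega$.
\end{theorem}

\begin{proof}
The strip has finite width, so $\V$ and $\V\e$ are Hilbert spaces and $J$, $E\e$ are
bounded. For small $\eps$ the index $i$ runs over $\mathbb{Z}$.
Lemmas~\ref{lim}, \ref{flat}, \ref{spring} and \ref{split}(i),(ii) hold with the
same proofs. In the remaining steps the boundedness of $\Omega$ served only to show
that three quantities tend to zero: the norm of the trace map into
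$L^2(\Gamma\setminus L)$, $\|J^*e_0\|$, and $\|(P\e P\e^*-I)J^*\|$.

The first vanishes, since $\Gamma\setminus L$ is now a null set. The second tends to
zero because the trace map from $\V$ to $L^2((-1,1)\times\{0\})$ is compact.

For the third, let $F=(f_1,f_2)\in\HH$ and $w=J^*F$, that is,
$-\Delta w=f_1+\sqrt r\,f_2\,\delta_\Gamma$. The Fourier transform in $x_1$ gives
\[
\hat w(\xi,s)=\int_{d_-}^{d_+}k_\xi(s,\tau)\hat f_1(\xi,\tau)\dd\tau
+\sqrt r\,k_\xi(s,0)\hat f_2(\xi),
\]
where the Green function $k_\xi$ is symmetric and
\[
k_\xi(s,\tau)=
\frac{\sinh\big(|\xi|(s-d_-)\big)\,\sinh\big(|\xi|(d_+-\tau)\big)}
{|\xi|\,\sinh\big(|\xi|(d_+-d_-)\big)}\qquad\text{for }s\le\tau .
\]
Since $\sinh a\sinh b\le\cosh a\sinh b\le\sinh(a+b)$ for $a,b\ge0$, we have
$|\xi k_\xi|\le1$ and $|\partial_sk_\xi|\le1$. By Plancherel's theorem,
$\int_\R|\nabla w(x_1,s)|^2\dd x_1\le C\|F\|_\HH^2$ for almost every $s$. Hence
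$\|\nabla w\|_L^2\le C\eps\|F\|_\HH^2$, and \eqref{PP} gives
$\|(P\e P\e^*-I)J^*\|\le C\sqrt\eps$.
\end{proof}

\end{document}
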